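\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\jump}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Hhalf}{\dot H^{1/2}}
\newcommand{\dist}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Internal wave stability]{A short proof of the orbital stability of internal waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Walsh proved that small-amplitude solitary waves on the interface between two ideal fluids are conditionally orbitally stable when the surface tension is strong. We give a short and elementary proof of their theorem. It treats the KdV and Gardner waves together, and it requires an a priori bound on the interface only.

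The idea is to transplant the stream function of the wave to the perturbed fluid domain by a vertical stretching. The augmented Hamiltonian then splits exactly into a square and a local functional of the interface, whose second variation is an explicit Sturm--Liouville form. No Dirichlet--Neumann operators, spectral perturbation theory, or derivatives with respect to the wave speed are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

When an ideal fluid lies on top of a heavier one in a horizontal channel, their interface can carry solitary waves. For strong surface tension, waves of small amplitude were constructed by Kirrmann \cite{Kirrmann} and Nilsson \cite{Nilsson}. Chen and Walsh \cite{CW} showed that these are conditionally orbitally stable as solutions of the full Euler equations, by means of a detailed spectral analysis of a nonlocal operator. The purpose of this paper is to obtain their theorem from an explicit functional of the interface and its slope.

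The equations are as follows. The channel has walls at $y=\pm d_\pm$, and the interface is the graph of $\eta=\eta(t,x)$. The two layers
\[
\Omega_+(\eta):=\{\eta<y<d_+\},\qquad \Omega_-(\eta):=\{-d_-<y<\eta\}
\]
have constant densities $\rho_\pm$ and velocity fields $\nabla\Phi_\pm$. We choose the units and the orientation so that the wave under study has speed $1$ and
\[
d_+=1,\qquad d_-=h,\qquad \rho_+=\varrho,\qquad \rho_-=1.
\]
Write $\jump{\,\cdot\,}:=(\,\cdot\,)_+-(\,\cdot\,)_-$ and $\jb{s}:=\sqrt{1+s^2}$, and let primes denote $x$-derivatives. The irrotational Euler equations read
\begin{subequations}\label{euler}
\begin{align}
\Delta\Phi_\pm&=0 &&\text{in }\Omega_\pm(\eta),\\
\partial_y\Phi_\pm&=0 &&\text{on }y=\pm d_\pm,\\
\partial_y\Phi_\pm-\eta'\partial_x\Phi_\pm&=\partial_t\eta &&\text{on }y=\eta,\label{kinematic}\\
\jump{\rho\,\partial_t\Phi+\tfrac12\rho|\nabla\Phi|^2}&=\lambda\eta-\beta\big(\eta'/\jb{\eta'}\big)' &&\text{on }y=\eta,\label{bernoulli}
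\end{align}
\end{subequations}
where $\beta$ is the Bond number and $\lambda$ is the inverse square Froude number. The state of the system is $u=(\eta,\varphi_+,\varphi_-)$, with $\varphi_\pm$ the trace of $\Phi_\pm$ on the interface. The energy and momentum are
\begin{equation}\label{EP}
E:=\frac12\sum_\pm\rho_\pm\int_{\Omega_\pm(\eta)}|\nabla\Phi_\pm|^2\dx\dy+V(\eta),
\qquad
P:=\sum_\pm\mp\rho_\pm\int_\R\eta\,\varphi_\pm'\dx,
\end{equation}
where
\[
V(\eta):=\int_\R\Big(\frac\lambda2\eta^2+\beta\big(\jb{\eta'}-1\big)\Big)\dx .
\]
By a \emph{solution} we mean a finite-energy solution of \eqref{euler} for which $\eta$ is continuous in time with values in $H^1(\R)$ and $E$ and $P$ are constant. These conservation laws are classical \cite{BB}, and they hold for the solutions considered in \cite{CW}.

\subsection{Statement of the result}\label{sec:statement}

The critical values of the parameters are
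\[
\beta_0:=\frac13\sum_\pm\rho_\pm d_\pm=\frac{\varrho+h}{3},\qquad
\lambda_0:=\sum_\pm\frac{\rho_\pm}{d_\pm}=\varrho+\frac1h .
\]
We take $\lambda=\lambda_0+\ep^2$ with $0<\ep\ll1$. The other parameters may depend on $\ep$, provided that $\varrho$, $h$, and $\beta-\beta_0$ have positive limits as $\ep\searrow0$. There are two regimes.
\begin{itemize}
\item \emph{KdV}: $\varrho-h^{-2}\to a\neq0$. Here we set $m:=2$, $b:=0$, and $\gamma:=a$.
\item \emph{Gardner}: $(\varrho-h^{-2})/\ep\to a\in\R$. Here we set $m:=1$ and $b:=\lim(\varrho+h^{-3})$, and $\gamma$ is either square root of $a^2+4b$.
\end{itemize}
In both cases,
\begin{equation}\label{coefficients}
\ep^{m-2}(\varrho-h^{-2})\to a,\qquad \ep^{2m-2}(\varrho+h^{-3})\to b,\qquad \gamma^2=a^2+4b>0 .
\end{equation}
A \emph{family of small-amplitude solitary waves} consists of a solution $\bar\eta(x-t)$, $\bar\Phi_\pm(x-t,y)$ of \eqref{euler} for each small $\ep$, such that $\bar\eta$ and $\nabla\bar\Phi_\pm$ lie in $H^k$ for every $k$, and
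\begin{equation}\label{profile}
\bar\eta(x)=\ep^m\zeta_\ep\Big(\frac x\ell\Big),\qquad
\ell:=\frac{\sqrt{\beta-\beta_0}}{\ep},\qquad
\zeta_\ep\longrightarrow\zeta:=\frac{2}{a+\gamma\cosh x}\quad\text{in }H^3(\R).
\end{equation}
The existence theory \cite{Kirrmann,Nilsson} provides one such family in the KdV regime. It provides two more, one for each sign of $\gamma$, when $\varrho-h^{-2}=a\ep$ with $a\ne0$. These are the waves of ``Region~A'' in \cite{CW}; see Sections~2.5 and~3.2 there for the form \eqref{profile}. We use nothing about them beyond the definition just given.

The distance from a state $u$ to the wave $\bar u=(\bar\eta,\bar\varphi_+,\bar\varphi_-)$ is measured in the energy norm,
\[
\dist(u):=\|\eta-\bar\eta\|_{H^1}+\sum_\pm\|\varphi_\pm-\bar\varphi_\pm\|_{\Hhalf},
\qquad \|\varphi\|_{\Hhalf}:=\|\varphi'\|_{H^{-1/2}} .
\]
This is the finite-depth meaning of $\Hhalf$, as in \cite{Lannes}; see Remark~\ref{rem:norm}.

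\begin{theorem}[Strong surface tension]\label{thm:main}
In any family of small-amplitude solitary waves, each wave with $\ep$ sufficiently small is conditionally orbitally stable. That is, given $k>3/2$, $R>0$, and $r>0$, there is $r_0>0$ such that every solution on an interval $[0,t_0)$ with
\begin{equation}\label{apriori}
\sup_{t\in[0,t_0)}\|\eta(t)\|_{H^k}<R\qquad\text{and}\qquad \dist(u(0))<r_0
\end{equation}
satisfies
\[
\sup_{t\in[0,t_0)}\ \inf_{s\in\R}\dist\big(u(t,\cdot-s)\big)<r .
\]
\end{theorem}

\begin{remark}
This contains the main theorem of Chen and Walsh \cite[Theorems~1.1 and~4.2]{CW}, in which $k>3$ and an a priori bound is also imposed on higher norms of $\varphi_\pm$. Their separate theorems on uniform flows and on near-critical surface tension are not considered here.
\end{remark}

\subsection{Idea of the proof}

A traveling wave is a critical point of the augmented Hamiltonian $E-P$. Following Benjamin \cite{Benjamin}, one tries to show that it minimizes $E$ at fixed $P$. For capillary-gravity solitary waves this has been done in two ways.

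The first is due to Mielke \cite{Mielke}. One minimizes $E-P$ over the potentials and obtains a nonlocal functional of $\eta$. Its Hessian is computed from two derivatives of the Dirichlet--Neumann operator, and its spectrum is found through a long-wave limit. Stability then follows from a version of the Grillakis--Shatah--Strauss theory \cite{GSS,VWW}, once the momentum is shown to be monotone in the wave speed. This is the route of \cite{CW}, and also of the later works \cite{Sinambela,GLLWY,SWZ}. The second way, due to Buffoni \cite{Buffoni} and developed in \cite{GW}, constructs minimizers by penalization and concentration compactness. It gives stability of the set of minimizers rather than of a prescribed wave.

Our starting point is that stability needs only a \emph{lower bound} for $E-P$ which is attained at the wave. Let $\chi_\pm$ be any functions that equal $\eta$ on the interface and vanish on the walls, and put $\nabla^\perp:=(\partial_y,-\partial_x)$. Completing a square gives
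\[
E-P=\frac12\sum_\pm\rho_\pm\int_{\Omega_\pm(\eta)}|\nabla\Phi_\pm-\nabla^\perp\chi_\pm|^2\dx\dy+V(\eta)-\frac12\sum_\pm\rho_\pm\int_{\Omega_\pm(\eta)}|\nabla\chi_\pm|^2\dx\dy .
\]
Taking $\chi_\pm$ harmonic leads back to the nonlocal functional. Instead, we take the stream function of the wave, stretch it vertically to fit $\Omega_\pm(\eta)$, and correct its boundary value by a term linear in $y$. The last integral then becomes a \emph{local} functional $L(\eta)$. At the level of the dispersion relation, this replaces $\xi\coth(d\xi)$ by the larger quantity $1/d+d\xi^2/3$. Surface tension absorbs the quadratic term precisely when $\beta>\beta_0$, so we can afford the loss.

The Hessian of $V-L$ has coefficients that converge uniformly, after rescaling, to those of the linearized KdV or Gardner equation. The square does the remaining work. Together with the momentum, it controls the negative direction of this Hessian, and it also controls the potentials.

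Several ingredients are borrowed. Variational principles for the stream function go back to Friedrichs \cite{Friedrichs}, and they were used in stability theory by Buffoni and Burton \cite{BuffoniBurton}. Estimating a domain functional by transplanting an extremal function is the method of P\'olya and Schiffer \cite{PS}. If only the term linear in $y$ is kept, $L$ reduces to the functional of the Miyata--Choi--Camassa model \cite{CC,DNW}. Our use of the momentum is a local form of the reduction in \cite{Buffoni}. The long-wave rescaling and the interpolation of cubic remainders are as in \cite{Mielke,VWW,CW}. Finally, Lemma~\ref{lem:soliton} is the known coercivity property of KdV and Gardner solitons \cite{Benjamin,Weinstein,Alejo}, for which we include a direct proof. What is new, as far as we know, is the reduction of the Euler stability problem to a local functional.

\subsection{Plan of the article}

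Section~\ref{sec:formulation} constructs $L$ and shows that the wave is a critical point of $V-L$. Section~\ref{sec:second} studies the second variation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Sections~\ref{sec:formulation} and~\ref{sec:second}, the constants $C$ and the symbols $O$ and $o$ are uniform as $\ep\searrow0$.

\section{Stream function formulation for internal waves}\label{sec:formulation}

\subsection{Functional analytic setting}

We consider states with $\eta\in H^1\cap W^{1,\infty}$, $-d_-<\eta<d_+$, and $\varphi_\pm\in\Hhalf$. The potential $\Phi_\pm$ minimizes the Dirichlet integral over $\Omega_\pm(\eta)$ among functions with trace $\varphi_\pm$ on the interface.

Let $\theta_\pm:=d_\pm\mp\eta$ be the thickness of a layer, and let $\Sigma:=\R\times(0,1)$. The map
\[
T_\eta\colon\Sigma\to\Omega_\pm(\eta),\qquad T_\eta(x,z):=\big(x,\ \pm(1-z)d_\pm+z\eta(x)\big)
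\]
is bi-Lipschitz, with Jacobian determinant $\mp\theta_\pm$. It sends $z=0$ to the wall and $z=1$ to the interface. We do not indicate its dependence on the layer.

The trace theorem for the flat strip states that
\begin{equation}\label{trace}
\|\varphi\|_{\Hhalf}\simeq\inf\big\{\|\nabla\Psi\|_{L^2(\Sigma)}:\Psi(\cdot,1)=\varphi\big\}.
\end{equation}
Indeed, the square of the infimum is $\int|\xi|\tanh|\xi|\,|\widehat\varphi|^2\,\mathrm{d}\xi$. We also need Green's formula in the following form. If $\chi\in H^1(\Omega_\pm(\eta))$ vanishes on the wall, then
\begin{equation}\label{green}
\int_{\Omega_\pm(\eta)}\nabla\Phi_\pm\cdot\nabla^\perp\chi\dx\dy=\mp\int_\R\chi(x,\eta(x))\,\varphi_\pm'\dx .
\end{equation}
For smooth functions this follows by integrating $\partial_y(\chi\partial_x\Phi)-\partial_x(\chi\partial_y\Phi)$, and in general by density.

\subsection{Traveling waves}

Bars will denote quantities evaluated at the wave. By \eqref{profile},
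\begin{equation}\label{sizes}
\|\partial_x^j\bar\eta\|_{L^\infty}\le C\ep^{m+j}\quad(j=0,1,2),\qquad \|\bar\eta\|_{H^1}^2\le C\ep^{2m}\ell .
\end{equation}
The stream function $\bar\chi_\pm:=\int_{\pm d_\pm}^y\partial_x\bar\Phi_\pm\dy$ is harmonic, vanishes on the wall, and satisfies $\nabla^\perp\bar\chi_\pm=\nabla\bar\Phi_\pm$. The kinematic condition \eqref{kinematic} says that
\begin{equation}\label{steadykin}
\partial_x\bar\chi_\pm=\bar\eta'(1-\partial_y\bar\chi_\pm)\qquad\text{on }y=\bar\eta .
\end{equation}
Thus $\bar\chi_\pm-\bar\eta$ is constant along the interface, and by decay the constant is $0$. We may therefore write
\[
\bar\chi_\pm\circ T_{\bar\eta}=z\bar\eta(x)+w_\pm(x,z),\qquad w_\pm(\cdot,0)=w_\pm(\cdot,1)=0,
\]
with $w_\pm\in H^k(\Sigma)$ for all $k$. The next lemma says that the horizontal velocity of the wave is almost independent of depth.

\begin{lemma}[Columnar flow]\label{lem:w}
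We have $\|\partial_zw_\pm\|_{L^\infty}\le C\ep^3$.
\end{lemma}

\begin{proof}
Fix a layer and drop the subscripts. Regard $z=(d\mp y)/\bar\theta$ as a function on $\Omega(\bar\eta)$, and let $W:=\bar\chi-z\bar\eta$. Then $W$ vanishes on the boundary, and $W$ and $\partial_yW$ tend to $0$ as $|x|\to\infty$. By \eqref{sizes},
\[
\Delta W=-(d\mp y)(\bar\eta/\bar\theta)''=O(\ep^3),\qquad
\Delta\partial_yW=\pm(\bar\eta/\bar\theta)''=O(\ep^3),
\]
while for small $\ep$,
\[
\Delta\big(z(1-z)\big)=-2|\nabla z|^2+(1-2z)(d\mp y)(1/\bar\theta)''\le-d^{-2}.
\]
The maximum principle gives $|W|\le C\ep^3z(1-z)$. Hence $|\partial_yW|\le C\ep^3$ on the boundary. A second application gives $|\partial_yW|\le C\ep^3(1+z(1-z))$ throughout the layer. Since $\partial_zw=\mp\bar\theta\,(\partial_yW)\circ T_{\bar\eta}$, the lemma follows.
\end{proof}

\begin{remark}\label{rem:norm}
In \cite{CW} the norm of the potentials is denoted by $\Hhalf$ and identified with the energy norm. By \eqref{trace}, that is the norm used here. The weight $|\xi|$ cannot be kept down to $\xi=0$. To see this, apply \eqref{green} to the exponentially localized waves of \cite{Nilsson} with $\chi=\bar\chi_\pm-y\pm d_\pm$, and add the results:
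\[
\sum_\pm d_\pm\int_\R\bar\varphi_\pm'\dx=-\sum_\pm\int_{\Omega_\pm(\bar\eta)}|\nabla\bar\Phi_\pm|^2\dx\dy<0 .
\]
So at least one of $\bar\varphi_\pm$ has different limits at $\pm\infty$, and for it $\int|\xi||\widehat{\bar\varphi}|^2\,\mathrm{d}\xi=\infty$. With that weight, no solution could meet both hypotheses of \cite[Theorem~1.1]{CW}.
\end{remark}

\subsection{The transplanted stream function}

For an arbitrary interface $\eta$, define $\chi_\pm[\eta]$ on $\Omega_\pm(\eta)$ by
\[
\chi_\pm[\eta]\circ T_\eta:=z\eta(x)+w_\pm(x,z).
\]
The function $w_\pm$ is that of the wave and does not vary with $\eta$. Thus $\chi_\pm[\eta]$ equals $\eta$ on the interface and $0$ on the wall, and $\chi_\pm[\bar\eta]=\bar\chi_\pm$. By the chain rule,
\begin{equation}\label{gradchi}
(\nabla\chi_\pm[\eta])\circ T_\eta=\Big(\partial_xw_\pm+\frac{z\eta'(d_\pm\pm\partial_zw_\pm)}{\theta_\pm},\ \mp\frac{\eta+\partial_zw_\pm}{\theta_\pm}\Big).
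\end{equation}
Now set
\[
L(\eta):=\frac12\sum_\pm\rho_\pm\int_{\Omega_\pm(\eta)}|\nabla\chi_\pm[\eta]|^2\dx\dy,\qquad F:=V-L .
\]
We square \eqref{gradchi}, multiply by $\theta_\pm$, and integrate in $z$, using $\int_0^1\partial_zw_\pm\dz=0$. The terms containing $\partial_xw_\pm$ are affine in $(\eta,\eta')$, and so
\begin{equation}\label{Lformula}
L(\eta)=\frac12\sum_\pm\rho_\pm\int_\R\frac{\eta^2+p_\pm+q_\pm(\eta')^2}{d_\pm\mp\eta}\dx+L_1(\eta).
\end{equation}
Here $L_1$ is a continuous affine functional on $H^1$, and by Lemma~\ref{lem:w},
\begin{equation}\label{pq}
p_\pm(x):=\int_0^1(\partial_zw_\pm)^2\dz=O(\ep^6),\qquad
q_\pm(x):=\int_0^1z^2(d_\pm\pm\partial_zw_\pm)^2\dz=\frac{d_\pm^2}{3}+O(\ep^3)
\end{equation}
uniformly in $x$. The first and second variations of $V$ and $L$ at $\bar\eta$ are found by differentiating under the integral sign, and they are bounded forms on $H^1$.

Since $\bar\chi_\pm$ is harmonic and has the same boundary values as $z\bar\eta$, Dirichlet's principle and \eqref{sizes} give
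\begin{equation}\label{Lbar}
0<\bar L:=L(\bar\eta)\le C\|\bar\eta\|_{H^1}^2\le C\ep^{2m}\ell .
\end{equation}

The difference between the true velocity of a state and the transplanted one is measured by
\[
Y_\pm:=\nabla\Phi_\pm-\nabla^\perp\chi_\pm[\eta],\qquad
N:=\Big(\sum_\pm\rho_\pm\int_{\Omega_\pm(\eta)}|Y_\pm|^2\dx\dy\Big)^{1/2}.
\]

\begin{lemma}[Energy and momentum]\label{lem:square}
Every state satisfies
\[
E-P=\tfrac12N^2+F(\eta),\qquad |P-2L(\eta)|\le\sqrt{2L(\eta)}\,N .
\]
At the wave $N=0$, and hence $\bar E-\bar P=F(\bar\eta)$ and $\bar P=2\bar L$.
\end{lemma}

\begin{proof}
By \eqref{EP} and \eqref{green}, $P=\sum_\pm\rho_\pm\int\nabla\Phi_\pm\cdot\nabla^\perp\chi_\pm[\eta]\dx\dy$. Expanding $N^2$ gives the identity. Moreover, $P-2L(\eta)=\sum_\pm\rho_\pm\int Y_\pm\cdot\nabla^\perp\chi_\pm[\eta]\dx\dy$, and the inequality follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}[First variation]\label{lem:critical}
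We have $\Diff F(\bar\eta)=0$. Equivalently, for all $v\in H^1$,
\begin{equation}\label{DL}
\Diff L(\bar\eta)v=\int_\R\Big(\lambda\bar\eta v+\beta\frac{\bar\eta'v'}{\jb{\bar\eta'}}\Big)\dx .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $v\in C_c^\infty(\R)$. In either layer, let $\dot\chi$ be the derivative of $\chi[\bar\eta+\tau v]$ with respect to $\tau$ at $\tau=0$. Differentiating the boundary values shows that $\dot\chi=0$ on the wall and $\dot\chi=(1-\partial_y\bar\chi)v$ on the interface. Because $\bar\chi$ is harmonic, the derivative of $\frac12\int|\nabla\chi|^2$ over the moving layer is
\begin{align*}
\int_{\Omega_\pm(\bar\eta)}\nabla\bar\chi\cdot\nabla\dot\chi\dx\dy\mp\frac12\int_\R|\nabla\bar\chi|^2v\dx
&=\mp\int_\R\Big((\partial_y\bar\chi-\bar\eta'\partial_x\bar\chi)(1-\partial_y\bar\chi)+\frac12|\nabla\bar\chi|^2\Big)v\dx\\
&=\pm\int_\R\Big(\frac12|\nabla\bar\chi|^2-\partial_y\bar\chi\Big)v\dx .
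\end{align*}
The integrands over $\R$ are evaluated on the interface, and the last step uses \eqref{steadykin}. Summing over the layers yields
\[
\Diff L(\bar\eta)v=\int_\R\jump{\tfrac12\rho|\nabla\bar\Phi|^2-\rho\,\partial_x\bar\Phi}v\dx .
\]
Now \eqref{DL} is the Bernoulli condition \eqref{bernoulli} with $\partial_t=-\partial_x$.
\end{proof}

\section{Analysis of the second variation}\label{sec:second}

\subsection{The limiting quadratic form}

The profile $\zeta$ in \eqref{profile} has no zeros, and $\zeta'$ vanishes only at $x=0$. It satisfies
\begin{equation}\label{ode}
(\zeta')^2=\zeta^2(1-a\zeta-b\zeta^2),\qquad \zeta''=\zeta-\tfrac32a\zeta^2-2b\zeta^3 .
\end{equation}
Write $(\cdot,\cdot)$ for the $L^2$ inner product, and define
\[
U:=3a\zeta+6b\zeta^2,\qquad \mathcal A:=-\partial_x^2+1-U,\qquad Q(f):=\|f\|_{H^1}^2-\int_\R Uf^2\dx .
\]
Thus $Q$ is the quadratic form of $\mathcal A$, and $\mathcal A\zeta'=0$.

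\begin{lemma}[Soliton coercivity]\label{lem:soliton}
There is $M>0$ such that, for all $f\in H^1(\R)$,
\[
Q(f)+M(\zeta,f)^2+M(\zeta',f)^2\ge M^{-1}\|f\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
First let $f_0\in H^1$ satisfy $f_0(0)=0$. We claim that
\begin{equation}\label{jacobi}
Q(f_0)\ge\int_{\R\setminus\{0\}}(\zeta')^2\big((f_0/\zeta')'\big)^2\dx\ge0 .
\end{equation}
For $f_0\in C_c^\infty(\R\setminus\{0\})$, the first two expressions are equal, by $\mathcal A\zeta'=0$ and an integration by parts. The general case follows by density and Fatou's lemma.

Next, \eqref{ode} gives
\[
\mathcal A\zeta=-\tfrac32a\zeta^2-4b\zeta^3,\qquad
\mathcal A\zeta^2=-3\zeta^2+2a\zeta^3,\qquad
\mathcal A(x\zeta')=-2\zeta'',\qquad
(\zeta'/\zeta)'=-\tfrac12a\zeta-b\zeta^2 .
\]
Consequently the function $\psi:=\gamma^2(\zeta+x\zeta')+a^2\zeta+2ab\zeta^2$ satisfies
\[
\mathcal A\psi=-2\gamma^2\zeta,\qquad
\psi\zeta=\big(\tfrac12\gamma^2x\zeta^2-a\zeta'-2\zeta'/\zeta\big)' .
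\]
Since $\zeta'/\zeta\to\mp1$ as $x\to\pm\infty$, we obtain $(\psi,\zeta)=4$ and $Q(\psi)=-8\gamma^2<0$. In particular, $\psi(0)\neq0$ by \eqref{jacobi}.

Suppose now that $(\zeta,f)=(\zeta',f)=0$. Write $f=f_0+\tau\psi$ with $f_0(0)=0$. As $(\mathcal A\psi,f)=0$, we have $Q(f_0)=Q(f)+\tau^2Q(\psi)$, that is,
\[
Q(f)=Q(f_0)+8\gamma^2\tau^2\ge0 .
\]
If $Q(f)=0$, then $\tau=0$, and by \eqref{jacobi} $f$ is a multiple of $\zeta'$ on each half-line. The condition $(\zeta,f)=0$ makes the two multiples equal, and then $(\zeta',f)=0$ gives $f=0$. Hence $Q$ is strictly positive on nonzero functions orthogonal to $\zeta$ and $\zeta'$.

Finally, if the lemma were false, there would be $f_n$ with $\|f_n\|_{H^1}=1$ and
\[
Q(f_n)+n(\zeta,f_n)^2+n(\zeta',f_n)^2<1/n .
\]
A subsequence converges weakly in $H^1$ to some $f$, which must be orthogonal to $\zeta$ and $\zeta'$. Because $U$ decays, $\int Uf^2\dx=\lim\int Uf_n^2\dx\ge1\ge\|f\|_{H^1}^2$. Thus $f\neq0$ and $Q(f)\le0$, a contradiction.
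\end{proof}

\subsection{Coercivity at the wave}

The Lyapunov functional of Section~\ref{sec:proof} leads to the form
\[
\mathcal B(v):=\Diff^2F(\bar\eta)[v,v]+\frac{(\Diff L(\bar\eta)v)^2}{4\bar L}.
\]

\begin{theorem}[Coercivity]\label{thm:coercive}
If $\ep$ is sufficiently small, then every $v\in H^1$ with $(v,\bar\eta')_{H^1}=0$ satisfies
\[
\mathcal B(v)\ge\frac1{2M}\int_\R\big((\beta-\beta_0)(v')^2+\ep^2v^2\big)\dx .
\]
\end{theorem}

\begin{proof}
Write $v(x)=f(x/\ell)$, so that the integral on the right equals $\ep^2\ell\|f\|_{H^1}^2$. Differentiating $V$ and \eqref{Lformula} twice gives
\[
\Diff^2F(\bar\eta)[v,v]=\int_\R\bigg(\frac{\beta(v')^2}{\jb{\bar\eta'}^3}+\lambda v^2
-\sum_\pm\rho_\pm\bigg[\frac{d_\pm^2+p_\pm}{\bar\theta_\pm^3}\,v^2
+\frac{q_\pm}{\bar\theta_\pm}\Big(v'\pm\frac{\bar\eta'v}{\bar\theta_\pm}\Big)^2\bigg]\bigg)\dx .
\]
By \eqref{coefficients}, \eqref{profile}, \eqref{sizes}, and \eqref{pq}, we have uniformly in $x$ that
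\begin{align*}
\frac{\beta}{\jb{\bar\eta'}^3}-\sum_\pm\frac{\rho_\pm q_\pm}{\bar\theta_\pm}&=\beta-\beta_0+O(\ep),\\
\lambda-\sum_\pm\rho_\pm\frac{d_\pm^2+p_\pm}{\bar\theta_\pm^3}
&=\ep^2-3(\varrho-h^{-2})\bar\eta-6(\varrho+h^{-3})\bar\eta^2+O(\ep^3)\\
&=\ep^2\big(1-U(x/\ell)+o(1)\big).
\end{align*}
The remaining terms contain $\bar\eta'v$. Since $\bar\eta'=O(\ep^2)$, they are bounded by $C\ep((v')^2+\ep^2v^2)$. Therefore
\begin{equation}\label{hessian}
\Diff^2F(\bar\eta)[v,v]=\ep^2\ell\big(Q(f)+o(1)\|f\|_{H^1}^2\big).
\end{equation}

Next, \eqref{DL} and \eqref{profile} give $\Diff L(\bar\eta)v=\lambda\ep^m\ell\big((\zeta,f)+o(1)\|f\|_{H^1}\big)$. In view of \eqref{Lbar}, for small $\ep$,
\begin{equation}\label{rankone}
\frac{(\Diff L(\bar\eta)v)^2}{4\bar L}\ge\frac{\ell}{C}\big((\zeta,f)+o(1)\|f\|_{H^1}\big)^2
\ge\ep^2\ell M\big((\zeta,f)+o(1)\|f\|_{H^1}\big)^2 .
\end{equation}
Lastly, the orthogonality condition reads $(\zeta_\ep',f)+\ell^{-2}(\zeta_\ep'',f')=0$, and so $(\zeta',f)=o(1)\|f\|_{H^1}$. Adding \eqref{hessian} and \eqref{rankone}, we arrive at
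\[
\mathcal B(v)\ge\ep^2\ell\Big(Q(f)+M(\zeta,f)^2+M(\zeta',f)^2-o(1)\|f\|_{H^1}^2\Big),
\]
and Lemma~\ref{lem:soliton} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $\ep$ so that Theorem~\ref{thm:coercive} holds. From here on, constants may depend on the wave. The Lyapunov functional is
\[
\Lambda(u):=(E-\bar E)-(P-\bar P)+\frac{(P-\bar P)^2}{16\bar L}.
\]
It is translation invariant and constant along solutions.

\begin{lemma}[Lyapunov functional]\label{lem:lyapunov}
There are $\delta,C>0$ such that the following holds for every state $u$ for which $v:=\eta-\bar\eta$ satisfies $\|v\|_{H^1}+\|v'\|_{L^\infty}\le\delta$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{lower} If $(v,\bar\eta')_{H^1}=0$, then $\dist(u)^2\le C\Lambda(u)$.
\item\label{upper} If $\dist(u)\le1$, then $\Lambda(u)\le C\dist(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
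Take $\delta$ small enough that $\theta_\pm\ge d_\pm/2$ and $L(\eta)\le2\bar L$. In each layer, let $\Psi:=\Phi\circ T_\eta$ and $\bar\Psi:=\bar\Phi\circ T_{\bar\eta}$.

\ref{lower} Lemma~\ref{lem:square} gives $2|L(\eta)-\bar L|\le|P-\bar P|+2\sqrt{\bar L}\,N$, whence
\[
\frac{(L(\eta)-\bar L)^2}{8\bar L}\le\frac{(P-\bar P)^2}{16\bar L}+\frac14N^2 .
\]
Combining this with the identity in the same lemma, we find
\begin{equation}\label{key}
\Lambda(u)\ge\frac14N^2+F(\eta)-F(\bar\eta)+\frac{(L(\eta)-\bar L)^2}{8\bar L}.
\end{equation}
The integrands of $V$ and $L$ are smooth functions of $(\eta,\eta')$. On the range in question, their second and third derivatives are bounded uniformly in $x$. By Taylor's theorem and Lemma~\ref{lem:critical},
\[
F(\eta)-F(\bar\eta)=\tfrac12\Diff^2F(\bar\eta)[v,v]+O(\delta\|v\|_{H^1}^2),\qquad
L(\eta)-\bar L=\Diff L(\bar\eta)v+O(\|v\|_{H^1}^2).
\]
The right side of \eqref{key} is thus $\frac14N^2+\frac12\mathcal B(v)+O(\delta\|v\|_{H^1}^2)$. For $\delta$ small, Theorem~\ref{thm:coercive} yields
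\begin{equation}\label{Nv}
N^2+\|v\|_{H^1}^2\le C\Lambda(u).
\end{equation}

To estimate the potentials, write
\[
\nabla\Psi=(\Diff T_\eta)^{\top}(Y\circ T_\eta)+(\Diff T_\eta)^{\top}\big((\nabla^\perp\chi[\eta])\circ T_\eta\big).
\]
By \eqref{gradchi}, the last term is a Lipschitz function of $(\eta(x),\eta'(x))$, uniformly in $(x,z)$. It equals $\nabla\bar\Psi$ when $\eta=\bar\eta$. Hence
\[
|\nabla(\Psi-\bar\Psi)|\le C\big(|Y\circ T_\eta|+|v|+|v'|\big)\qquad\text{in }\Sigma .
\]
Now \eqref{trace} gives $\|\varphi_\pm-\bar\varphi_\pm\|_{\Hhalf}\le C(N+\|v\|_{H^1})$. With \eqref{Nv}, this proves \ref{lower}.

\ref{upper} Since $P$ is a bounded bilinear form in $\eta\in H^1$ and $\varphi_\pm\in\Hhalf$, we have $|P-\bar P|\le C\dist(u)$. Clearly also $|V(\eta)-V(\bar\eta)|\le C\dist(u)$. It remains to bound the kinetic energy from above.

In each layer, use \eqref{trace} to choose $e$ on $\Sigma$ with trace $\varphi-\bar\varphi$ and $\|\nabla e\|_{L^2}\le C\dist(u)$. The matrix $J_\eta:=\sqrt\theta\,(\Diff T_\eta)^{-\top}$ is bounded, and $|J_\eta-J_{\bar\eta}|\le C(|v|+|v'|)$. Apply Dirichlet's principle with the competitor $(\bar\Psi+e)\circ T_\eta^{-1}$. Because $\nabla\bar\Psi$ is bounded,
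\[
\|\nabla\Phi\|_{L^2}\le\|J_\eta\nabla(\bar\Psi+e)\|_{L^2}
\le\|J_{\bar\eta}\nabla\bar\Psi\|_{L^2}+C\dist(u)=\|\nabla\bar\Phi\|_{L^2}+C\dist(u).
\]
Therefore $E-\bar E\le C\dist(u)$, and \ref{upper} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ and $C$ be as in Lemma~\ref{lem:lyapunov}. Since $k>3/2$, there is $\nu\in(0,1)$ such that $\|v'\|_{L^\infty}\lesssim\|v\|_{H^1}^\nu\|v\|_{H^k}^{1-\nu}$. We can therefore choose $0<\delta_1<\min\{1,\|\bar\eta\|_{H^1}\}$ so that
\[
\|\eta\|_{H^k}<R\ \text{ and }\ \|\eta-\bar\eta\|_{H^1}\le\delta_1
\quad\Longrightarrow\quad
\|\eta-\bar\eta\|_{H^1}+\|\eta'-\bar\eta'\|_{L^\infty}\le\delta .
\]
Take $0<r_0<\delta_1$ with $C\sqrt{r_0}<\min\{r,\delta_1\}$, and let $u$ be a solution satisfying \eqref{apriori}. By conservation and Lemma~\ref{lem:lyapunov}\ref{upper}, $\Lambda(u(t))=\Lambda(u(0))\le Cr_0$ for all $t$.

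The function $\mu(t):=\inf_s\|\eta(t,\cdot-s)-\bar\eta\|_{H^1}$ is continuous, and $\mu(0)<\delta_1$. Consider any time at which $\mu(t)\le\delta_1$. As $|s|\to\infty$, the norm in the definition of $\mu(t)$ tends to a limit that is at least $\|\bar\eta\|_{H^1}>\delta_1$. So the infimum is attained at some $s$. Differentiating $\|\eta(t)-\bar\eta(\cdot+s)\|_{H^1}^2$ in $s$ shows that $v=\eta(t,\cdot-s)-\bar\eta$ is orthogonal to $\bar\eta'$ in $H^1$. Lemma~\ref{lem:lyapunov}\ref{lower} then gives
\[
\mu(t)\le\dist\big(u(t,\cdot-s)\big)\le C\sqrt{r_0}<\min\{r,\delta_1\}.
\]
It follows that $\mu$ never reaches $\delta_1$. The last estimate therefore holds for all $t\in[0,t_0)$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alejo} M.~A. Alejo, \emph{Well-posedness and stability results for the Gardner equation}, NoDEA Nonlinear Differential Equations Appl. 19 (2012), 503--520.

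\bibitem{Benjamin} T.~B. Benjamin, \emph{The stability of solitary waves}, Proc. Roy. Soc. London Ser. A 328 (1972), 153--183.

\bibitem{BB} T.~B. Benjamin and T.~J. Bridges, \emph{Reappraisal of the Kelvin--Helmholtz problem. Part 1. Hamiltonian structure}, J. Fluid Mech. 333 (1997), 301--325.

\bibitem{Buffoni} B. Buffoni, \emph{Existence and conditional energetic stability of capillary-gravity solitary water waves by minimisation}, Arch. Ration. Mech. Anal. 173 (2004), 25--68.

\bibitem{BuffoniBurton} B. Buffoni and G.~R. Burton, \emph{On the stability of travelling waves with vorticity obtained by minimization}, arXiv:1207.7198.

\bibitem{CW} R.~M. Chen and S. Walsh, \emph{Orbital stability of internal waves}, Comm. Math. Phys. 391 (2022), 1091--1141. Numbering refers to the February 2021 preprint, arXiv:2102.13590.

\bibitem{CC} W. Choi and R. Camassa, \emph{Fully nonlinear internal waves in a two-fluid system}, J. Fluid Mech. 396 (1999), 1--36.

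\bibitem{DNW} V. Duch\^ene, D. Nilsson, and E. Wahl\'en, \emph{Solitary wave solutions to a class of modified Green--Naghdi systems}, arXiv:1706.08853.

\bibitem{Friedrichs} K. Friedrichs, \emph{\"Uber ein Minimumproblem f\"ur Potentialstr\"omungen mit freiem Rande}, Math. Ann. 109 (1934), 60--82.

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry. I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{GW} M.~D. Groves and E. Wahl\'en, \emph{Existence and conditional energetic stability of solitary gravity-capillary water waves with constant vorticity}, arXiv:1307.0028.

\bibitem{GLLWY} C. Gui, S. Lai, Y. Liu, J. Wei, and W. Yang, \emph{Stability of solitary capillary-gravity water waves in three dimensions}, arXiv:2511.06629.

\bibitem{Kirrmann} P. Kirrmann, \emph{Reduktion nichtlinearer elliptischer Systeme in Zylindergebieten unter Verwendung von optimaler Regularit\"at in H\"older-R\"aumen}, Ph.D. thesis, Universit\"at Stuttgart, 1991.

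\bibitem{Lannes} D. Lannes, \emph{The water waves problem}, Mathematical Surveys and Monographs 188, American Mathematical Society, 2013.

\bibitem{Mielke} A. Mielke, \emph{On the energetic stability of solitary water waves}, Philos. Trans. Roy. Soc. London Ser. A 360 (2002), 2337--2358.

\bibitem{Nilsson} D. Nilsson, \emph{Internal gravity-capillary solitary waves in finite depth}, Math. Methods Appl. Sci. 40 (2017), 1053--1080; arXiv:1512.05936.

\bibitem{PS} G. P\'olya and M. Schiffer, \emph{Convexity of functionals by transplantation}, J. Analyse Math. 3 (1954), 245--346.

\bibitem{Sinambela} D. Sinambela, \emph{Existence and stability of interfacial capillary-gravity solitary waves with constant vorticity}, arXiv:2208.08103.

\bibitem{SWZ} G. Slease, S. Walsh, and R. Zhong, \emph{Existence and stability of capillary-gravity wave-borne vortices}, arXiv:2609.29791.

\bibitem{VWW} K. Varholm, E. Wahl\'en, and S. Walsh, \emph{On the stability of solitary water waves with a point vortex}, Comm. Pure Appl. Math. 73 (2020), 2634--2684.

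\bibitem{Weinstein} M.~I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.

\end{thebibliography}

\end{document}
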